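\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Curves with one bend whose disjointness graph has\\ quartic chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
A family of $x$-monotone curves with no $k+1$ pairwise disjoint members can be split into $k^{4}$ pairwise intersecting subfamilies. Pach and Tomon showed that this classical bound has the right order of magnitude, using curves whose number of bends grows with the size of the family. We show that a single bend is enough. For every $k$, we construct $x$-monotone curves, each made of two segments, whose disjointness graph has clique number $k$ and chromatic number at least $\binom{k+3}{4}$.

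The same graphs can be realized by parabolic arcs and by $x$-monotone circular arcs. So the optimal $\chi$-bounding function of each of these three classes is $\Theta(k^{4})$. The case of straight segments remains open.
\end{abstract}

\section{Introduction}

We write $\omega(G)$, $\alpha(G)$, $\chi(G)$ and $\chi_f(G)$ for the clique number, independence number, chromatic number and fractional chromatic number of a graph $G$. The \emph{disjointness graph} of a finite family of sets has the sets as its vertices and the disjoint pairs as its edges. An \emph{$x$-monotone curve} is the graph of a continuous function on a compact interval.

Suppose that a family of curves has at most $k$ pairwise disjoint members. How many pairwise intersecting subfamilies are needed to cover it? For arbitrary curves there is no bound in terms of $k$, as Pach, Tardos and T\'oth \cite{PTT17} showed. They later proved that there is none even for polygonal curves made of two segments \cite{PTT22}. For $x$-monotone curves the situation is different. By an argument of Larman, Matou\v{s}ek, Pach and T\"or\H{o}csik \cite{LMPT94} (see also \cite{PT94}), their disjointness graph $G$ is a union of four comparability graphs, and therefore
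\begin{equation}\label{eq:quartic}
\chi(G)\leq \omega(G)^{4}.
\end{equation}
This gives the well known result that among any $n$ such curves, there are $n^{1/5}$ that are pairwise disjoint or pairwise intersecting.

Twenty-five years later, Pach and Tomon \cite{PT20} proved that the exponent in (\ref{eq:quartic}) cannot be lowered. They showed that if the curves meet a common vertical line and $\omega(G)=k$, then
\begin{equation}\label{eq:PT}
\chi(G)\leq \frac{k+1}{2}\binom{k+2}{3},
\end{equation}
and that equality is possible. Their construction starts from a sparse random graph and realizes each intersection by a separate detour, so the number of bends on a curve grows with the number of vertices. The analogous bound for abstract unions of comparability graphs was recently shown to be sharp by Cames van Batenburg et al.\ \cite{CCCDKO26}, who start from an arbitrary graph of large girth and prescribed chromatic number.

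These results leave open whether (\ref{eq:quartic}) can be improved for curves of bounded complexity, such as circular arcs or polygonal curves with a bounded number of bends. As far as we know, the published lower bounds for such $x$-monotone curves come from iterating small arrangements of segments \cite{LMPT94,KPT97,Ky12}, and they are far from quartic. We show that the exponent cannot be improved, even for some of the simplest curves after segments. A \emph{$2$-chain} is a polygonal curve made of two segments.

\begin{theorem}\label{thm:main}
For every positive integer $k$, there is a graph $G$ with
$$\omega(G)=k\qquad\text{and}\qquad\chi(G)\geq\binom{k+3}{4}$$
which is the disjointness graph of a family of each of the following types:
\begin{enumerate}
\item[(i)] $x$-monotone $2$-chains,
\item[(ii)] arcs of parabolas with vertical axes,
\item[(iii)] $x$-monotone circular arcs.
\end{enumerate}
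In each case, some vertical line meets all the curves.
\end{theorem}

Together with (\ref{eq:quartic}), this shows that the largest chromatic number for clique number $k$ is $\Theta(k^{4})$ in each of the three classes. The same follows for $x$-monotone polygonal curves with at most $m$ segments, for every $m\geq 2$. Moreover, the right-hand side of (\ref{eq:PT}) is less than $2\binom{k+3}{4}$. So among curves that meet a vertical line, allowing arbitrarily many bends gains less than a factor of $2$.

Our graphs also have large fractional chromatic number. Consequently, the inequality $n\leq\alpha(G)\omega(G)^{4}$ is sharp up to a constant factor for these curves.

\begin{theorem}\label{thm:fractional}
Let $k$ be a positive integer and $\eps>0$. For each of the types (i)--(iii), there is a nonempty finite family $\mathcal{C}$ of that type with at most $k$ pairwise disjoint members and at most $(1+\eps)|\mathcal{C}|/\binom{k+3}{4}$ pairwise intersecting members.
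\end{theorem}

The construction is deterministic. Starting from complete graphs, we apply three times an operation that raises the exponent of the chromatic number by one. The operation is a variant of Zykov's construction \cite{Z49}, arranged along a tree like the game graphs of Krawczyk and Walczak \cite{KW17}. To draw it, we keep track of auxiliary curves, called probes, along which later copies are inserted. The idea of probes is taken from the realization of Burling's graphs \cite{B65} by Pawlik et al.\ \cite{PKK14}, and weights were used in that setting by Walczak \cite{W15}. The main difficulty here is that the operation uses up the probes. We show that one bend gives enough room to renew them twice.

\section{Constructing the graphs}\label{sect:graphs}

In this section, we define the graphs and estimate their clique and chromatic numbers.

Let $G$ and $H$ be graphs, and let $A\subseteq V(H)$. To \emph{attach $(H,A)$ to $G$}, add to $G$ a disjoint copy $H_v$ of $H$ for each $v\in V(G)$. Denote the vertices of $H_v$ by $(v,w)$ for $w\in V(H)$, and join $v$ to $(v,w)$ whenever $w\in A$.

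Now let $G_1,\dots,G_m$ be nonempty graphs, let $N_1,\dots,N_m$ be positive integers, and put $D=N_1+\dots+N_m$. Split $\{1,\dots,D\}$ into consecutive intervals of sizes $N_1,\dots,N_m$, called \emph{blocks}, and let $L_d=G_j$ if $d$ is in the $j$th block. We define graphs $T_D,T_{D-1},\dots,T_1$, in which every vertex has a \emph{level}. Let $T_D=L_D$, with all vertices at level $D$. For $d<D$, let $A_d$ be the set of vertices of $T_{d+1}$ whose level is in a later block than $d$, and obtain $T_d$ by attaching $(T_{d+1},A_d)$ to $L_d$. The vertices of $L_d$ get level $d$, and the copied vertices keep their levels. We call $T_1$ a \emph{tower} over $G_1,\dots,G_m$.

In other words, a tower is a tree of copies of the graphs $L_d$. There is one copy of $L_1$, and each vertex at level $d<D$ is the parent of its own copy of $L_{d+1}$. Thus a vertex has one \emph{ancestor} at each smaller level. Apart from the edges inside the copies, the only edges are those joining a vertex to its ancestors in earlier blocks.

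\begin{claim}\label{claim:clique}
Every tower $T$ over $G_1,\dots,G_m$ satisfies $\omega(T)\leq\max_j(\omega(G_j)+j-1)$.
\end{claim}

\begin{proof}
Let $w$ be a vertex of largest level in a clique, and let $C$ be the copy containing $w$, say in the $j$th block. The clique has at most $\omega(G_j)$ vertices in $C$. Its other vertices are ancestors of $w$ in the first $j-1$ blocks. Two ancestors in the same block are not adjacent, so there are at most $j-1$ of these.
\end{proof}

Recall that $\chi_f(G)$ is the maximum, over nonzero nonnegative vertex weights, of the total weight divided by the largest weight of an independent set. The maximum is attained by integer weights, and $\chi(G)\geq\chi_f(G)$.

\begin{claim}\label{claim:fractional}
Let $N$ be a positive integer, and let $T$ be the tower over $G_1,\dots,G_m$ with $N_j=\lceil N\chi_f(G_j)\rceil$. Then
$$\chi_f(T)\geq\frac{N}{N+1}\sum_{j=1}^{m}\chi_f(G_j).$$
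\end{claim}

\begin{proof}
Let $\mu_j$ be a probability measure on $V(G_j)$ in which every independent set has measure at most $1/\chi_f(G_j)$. Choose a random sequence $v_1,\dots,v_D$ as follows. Take $v_1$ from the copy of $L_1$, and take $v_{d+1}$ from the copy whose parent is $v_d$, each time according to the appropriate $\mu_j$. Let the weight of a vertex be the probability that it is chosen. The total weight is $D\geq N\sum_j\chi_f(G_j)$.

The weight of an independent set $I$ is the expected number of indices $d$ with $v_d\in I$. All such indices are in one block, since chosen vertices in different blocks are adjacent. Condition on the sequence up to the first such index, if there is one, and suppose that this index is in the $j$th block. At most $N_j-1$ further choices are made in this block. Each of them belongs to $I$ with probability at most $1/\chi_f(G_j)$, because $I$ meets every copy in an independent set. Hence the weight of $I$ is at most $1+(N_j-1)/\chi_f(G_j)\leq N+1$.
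\end{proof}

Fix a positive integer $N$. Let $G_{1,k}$ be the complete graph on $k$ vertices, and let $G_{r+1,k}$ be the tower over
$$G_{r,k},\ G_{r,k-1},\ \dots,\ G_{r,1},$$
with the block sizes of Claim \ref{claim:fractional}. The graph $G_{r,k}$ contains $G_{1,k}$, and $\sum_{i=1}^{k}\binom{i+r-1}{r}=\binom{k+r}{r+1}$. So the two claims give, by induction on $r$,
\begin{equation}\label{eq:parameters}
\omega(G_{r,k})=k\qquad\text{and}\qquad\chi_f(G_{r,k})\geq\left(\frac{N}{N+1}\right)^{r-1}\binom{k+r-1}{r}.
\end{equation}

\section{Drawing with one bend}\label{sect:drawing}

The goal of this section is to realize $G_{4,k}$ by $x$-monotone $2$-chains. We identify a function with its graph. Two vertical lines play a special role: all bends lie on $x=0$, and all probes meet on $x=-1$.

From now on, a \emph{chain} is a continuous function $f:[a,b]\to\mathbb{R}$, with $a<-1$ and $b>0$, which is affine on $[a,0]$ and on $[0,b]$. An \emph{unbounded chain} is a continuous function on $\mathbb{R}$ which is affine on $(-\infty,0]$ and on $[0,\infty)$. The two restrictions are the \emph{left} and \emph{right piece}.

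Two functions \emph{cross} if their difference takes both a positive and a negative value on their common domain. They \emph{cross on the left} if both values are taken at points $x\leq 0$. A \emph{representation} of a graph $G$ assigns a chain $f_v:[a_v,b_v]\to\mathbb{R}$ to each vertex $v$, so that adjacent vertices get disjoint chains and distinct nonadjacent vertices get crossing chains. Both crossing and disjointness are preserved by sufficiently small uniform perturbations that keep the domains. We say that $G$ is \emph{grounded} if the same two requirements can be met by affine functions on intervals of the form $[0,b_v]$ with $b_v>0$.

A \emph{probed representation} is a representation together with unbounded chains $p_v$ for $v\in V(G)$, called \emph{probes}, with the following properties.
\begin{itemize}
\item[(P1)] All probes have the same value $o$ at $x=-1$, and $o<f_v(-1)$ for every $v$.
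\item[(P2)] We have $p_v(a_v)=f_v(a_v)$, and $p_v<f_v$ on $(a_v,b_v]$.
\item[(P3)] The probe $p_v$ crosses $f_u$ for every $u\neq v$.
\item[(P4)] The left pieces of the probes have distinct slopes.
\end{itemize}
We call $o$ the \emph{height} of the probes. By (P1) and (P4), the difference of any two probes changes sign at $x=-1$. The probes are \emph{flat} if their right pieces are constant and all crossings in (P3) are on the left. They are \emph{rising} if their right pieces have positive slopes.

Most of the section is spent on the following lemma.

\begin{lemma}\label{lemma:tower}
Let $T$ be a tower over $G_1,\dots,G_m$.
\begin{enumerate}
\item[(a)] If every $G_j$ is complete, then $T$ is grounded.
\item[(b)] If every $G_j$ is grounded, then $T$ has a probed representation.
\item[(c)] If every $G_j$ has a probed representation, then $T$ has a representation.
\end{enumerate}
\end{lemma}

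A grounded graph uses only the right pieces of its chains. This leaves the left pieces free to accommodate probes.

\begin{claim}\label{claim:grounded}
Every grounded graph has a probed representation with flat probes.
\end{claim}

\begin{proof}
Use the given affine functions as the right pieces of the chains $f_v$, and let $h_v=f_v(0)$. We may perturb them, multiply them by a large constant, and add a common multiple of $x$. So we may assume that the vertex set is $\{1,\dots,n\}$, that $h_{v+1}\geq h_v+2$ for $v<n$, and that all right pieces are nondecreasing.

Let $\eta>0$ be small, and put $\eps_v=\eta^{n+1-v}$ and $a_v=-1-\eps_v$. Define
$$p_v(x)=(h_v-1)(x+1)\quad (x\leq 0),\qquad\quad p_v(x)=h_v-1\quad (x\geq 0),$$
and
$$f_v(x)=p_v(x)+\frac{x-a_v}{1+\eps_v}\qquad(a_v\leq x\leq 0).$$
This agrees with $f_v(0)=h_v$. If $u>v$, then $a_u<a_v$ and $f_u(0)>f_v(0)$. Also, for small $\eta$,
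$$f_u(a_v)-f_v(a_v)=\frac{\eps_u-\eps_v}{1+\eps_u}-(h_u-h_v)\eps_v>0,$$
as $\eps_v\leq\eta\eps_u$. Hence the left pieces are pairwise disjoint, and the chains form a representation.

Properties (P1), with $o=0$, (P2) and (P4) are immediate. For (P3), note that $p_v(-1)<f_u(-1)$. If $u<v$, then $p_v(0)=h_v-1>f_u(0)$. If $u>v$, then $p_v(a_u)>p_u(a_u)=f_u(a_u)$. In both cases $p_v$ crosses $f_u$ on the left.
\end{proof}

We will use two transformations, each applied to all the chains and probes of a representation at once. \emph{Rescaling} is the map $(x,y)\mapsto(\rho x,y)$ of the half-plane $x\geq 0$, where $\rho>0$. \emph{Squeezing} is the projective map
$$(x,y)\mapsto\left(\frac{\lambda x}{1-(\lambda-1)x},\ \frac{y}{1-(\lambda-1)x}\right)$$
of the half-plane $x\leq 0$, where $\lambda>1$. After squeezing, we extend the left piece of each probe to a ray again.

Both maps fix the line $x=0$ pointwise, take segments to segments, and take vertical lines to vertical lines, keeping the order of points on them. Squeezing also maps the line $x=-1$ to itself. So both preserve representations, properties (P1)--(P4), and flat or rising probes. By squeezing with a large $\lambda$, we can bring all left endpoints $a_v$ arbitrarily close to $-1$.

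\medskip

Next, we describe how to draw the attaching operation. Let $(f_v,p_v)$ be a probed representation of $G$, and let $(g_w)$ be a representation of $H$. Let $c$ be a real number different from all the values $g_w(-1)$, and let
$$A=\{w\in V(H):g_w(-1)<c\}.$$
Fix $\xi>0$ such that every $g_w-c$ is defined and has no zero on $[-1-\xi,-1]$. Squeeze the representation of $G$ so that $a_v>-1-\xi$ for all $v$. Rescale the representation of $H$ so that every $g_w$ is defined on
$$J=[-1-\xi,\ \max_v b_v].$$
We keep the notation for the transformed objects. The interval $J$ contains the domain of every $f_v$. For $\delta>0$, assign to the vertex $(v,w)$ the chain
\begin{equation}\label{eq:attach}
g_{v,w}=p_v+\delta(g_w-c),
\end{equation}
with the same domain as $g_w$. Geometrically, we place a thin copy of the drawing of $H$ along each probe.

\begin{claim}\label{claim:attach}
For all sufficiently small $\delta$, the chains $f_v$ and $g_{v,w}$ represent the graph obtained by attaching $(H,A)$ to $G$, and $f_u(-1)>g_{v,w}(-1)$ for all $u,v,w$.

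If the probes $p_v$ are flat, then two nonadjacent vertices that are not both in $G$, and not both in the same $H_v$, get chains that cross on the left. In this case the conclusions remain true, with the same $\delta$, after any rescaling of the representation of $H$.
\end{claim}

\begin{proof}
Pairs inside $G$ are unchanged, and pairs inside $H_v$ are represented correctly because $g_{v,w}-g_{v,w'}=\delta(g_w-g_{w'})$. The inequality at $x=-1$ follows from (P1).

Let $u\neq v$. On $J$, the probe $p_v$ crosses both $f_u$ and $p_u$. As $\delta\to 0$, the chain $g_{v,w}$ tends uniformly to $p_v$, and $g_{u,w'}$ tends uniformly to $p_u$. So $g_{v,w}$ crosses $f_u$ and $g_{u,w'}$ for small $\delta$. If the probes are flat, the same argument works on $[-1-\xi,0]$.

It remains to consider the difference
$$f_v-g_{v,w}=(f_v-p_v)-\delta(g_w-c).$$
By (P2), we can take $\delta$ so small that, for all $v$ and $w$,
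\begin{equation}\label{eq:margin}
\delta\max|g_w-c|<\min_{[-1,b_v]}(f_v-p_v).
\end{equation}
Then $f_v-g_{v,w}$ is positive wherever it is defined and $x\geq -1$. On $[a_v,-1]$, the function $f_v-p_v$ is nonnegative and vanishes at $a_v$, while $g_w-c$ has constant sign. If $w\in A$, then $f_v-g_{v,w}$ is positive on this interval too, so the two chains are disjoint. If $w\notin A$, then it is negative at $a_v$, so they cross on the left.

Finally, rescaling the representation of $H$ changes neither the left pieces, nor the relations inside the copies $H_v$, nor (\ref{eq:margin}). This proves the last assertion.
\end{proof}

The next claim is the key step. If the probes of $G$ are flat, then the right pieces of the attached copies can be made very short. The probes of these copies can then turn steeply upwards and cross the chain to which the copy is attached.

\begin{claim}\label{claim:renew}
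In the setting above, suppose that the probes $p_v$ are flat, and that the representation of $H$ has rising probes $q_w$ of height $o'<c$. Then the squeezing, the rescaling and $\delta$ can be chosen so that the representation in Claim \ref{claim:attach} has rising probes.
\end{claim}

\begin{proof}
For $v\in V(G)$, let $e_v$ be the unbounded chain with
$$e_v(a_v)=0,\qquad e_v(-1)=o'-c,$$
whose right piece has slope $1$. Since $o'-c<0$, we have $e_v(-1-\xi)\to+\infty$ as $a_v\to-1$ from the left. So we can squeeze the representation of $G$ enough to ensure that, for all $v$ and $w$,
\begin{equation}\label{eq:steep}
e_v(-1-\xi)>\max\{g_w(-1-\xi),\,q_w(-1-\xi)\}-c.
\end{equation}
Define the probes of the vertices $v$ and $(v,w)$ by
$$p'_v=p_v+\delta e_v\qquad\text{and}\qquad q_{v,w}=p_v+\delta(q_w-c),$$
respectively. Their right pieces have positive slopes. We check (P1)--(P4) for small $\delta$, leaving one case of (P3) to the end.

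All new probes have the value $o+\delta(o'-c)$ at $x=-1$. This is less than $o<f_u(-1)$, and it is less than $g_{v,w}(-1)=o+\delta(g_w(-1)-c)$. So (P1) holds.

Property (P2) for $(v,w)$ is inherited from $H$, as $g_{v,w}-q_{v,w}=\delta(g_w-q_w)$. The function $f_v-p'_v$ is affine on $[a_v,0]$, vanishes at $a_v$, and is positive at $-1$. For small $\delta$ it is also positive on $[0,b_v]$. This gives (P2) for $v$.

For (P4), compare the values at $-1-\xi$. New probes built from different $p_v$ have different values if $\delta$ is small. Those built from the same $p_v$ have different values by (\ref{eq:steep}), together with (P1) and (P4) for $H$.

Now consider (P3). On $[-1-\xi,0]$, both $p'_v$ and $q_{v,w}$ tend uniformly to $p_v$ as $\delta\to 0$. So for small $\delta$, they cross $f_u$ and $g_{u,w'}$ on the left whenever $u\neq v$. The probe $p'_v$ is below $g_{v,w}$ at $-1$, and above it at $-1-\xi$ by (\ref{eq:steep}). For $w'\neq w$, the probe $q_{v,w}$ crosses $g_{v,w'}$, because $q_w$ crosses $g_{w'}$.

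The only crossings still missing are those of $q_{v,w}$ with $f_v$. Fix $\delta$ small enough for all of the above and for Claim \ref{claim:attach}. Rescale the chains and probes of $H$ by a small factor $\rho$, and define $g_{v,w}$ and $q_{v,w}$ by the same formulas as before. By Claim \ref{claim:attach}, we still have a representation. The properties verified so far are unaffected: each one that involves $H$ concerns either left pieces only, or two functions from the same copy $H_v$. As $\rho\to 0$, the slope of the right piece of $q_{v,w}$ tends to $+\infty$. Hence $q_{v,w}(b_v)>f_v(b_v)$ for small $\rho$. Since $q_{v,w}(-1)<f_v(-1)$, these two functions cross.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:tower}]
Complete graphs are grounded, as horizontal segments at distinct heights show. So in cases (a) and (b), Claim \ref{claim:grounded} gives every $L_d$ a probed representation with flat probes. In case (c), every $L_d$ has a probed representation by assumption.

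We construct representations of $T_D,T_{D-1},\dots,T_1$ that are \emph{sorted}, meaning that at $x=-1$, a chain of smaller level is always above a chain of larger level. Any representation of $T_D=L_D$ is sorted. Suppose that we have a sorted representation of $T_{d+1}$. The set $A_d$ consists of the vertices whose level exceeds a certain value. So there is a number $c$ such that, at $x=-1$, the chains of $A_d$ are strictly below $c$ and all others are strictly above $c$. Claim \ref{claim:attach}, with $G=L_d$ and $H=T_{d+1}$, gives a representation of $T_d$. At $x=-1$, the chains of level $d$ are above all others, and the value $g_{v,w}(-1)=o+\delta(g_w(-1)-c)$ does not depend on $v$. Hence this representation is sorted. This proves (c).

In case (a), the graphs $L_d$ have no nonadjacent pairs. By Claim \ref{claim:attach} and induction, the chains of every nonadjacent pair in $T_d$ cross on the left. Reflecting the left pieces of the representation of $T_1$ in the line $x=0$ shows that $T_1$ is grounded.

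In case (b), we also maintain rising probes. For $T_D$, add a small positive multiple of $\max\{x,0\}$ to each flat probe, which preserves (P1)--(P4). In the induction step, the height $o'$ of the probes of $T_{d+1}$ is below all its chains at $x=-1$, so we can choose $c>o'$. Claim \ref{claim:renew} then provides rising probes for $T_d$.
\end{proof}

We apply the three parts of Lemma \ref{lemma:tower} in turn. For every $k$, the graph $G_{2,k}$ is grounded by (a). So every $G_{3,k}$ has a probed representation by (b), and every $G_{4,k}$ has a representation by (c).

\section{Parabolic and circular arcs}\label{sect:arcs}

In this section, we smooth out the bend and finish the proofs of the two theorems.

\begin{lemma}\label{lemma:arcs}
A graph that has a representation is the disjointness graph of a family of each of the types (i)--(iii), with all curves meeting a common vertical line.
\end{lemma}

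\begin{proof}
Write $f_v(x)=h_v+s_vx$ for $x\leq 0$, and $f_v(x)=h_v+r_vx$ for $x\geq 0$. After adding a large common multiple of $\max\{x,0\}$, we may assume that $r_v>\max\{s_v,0\}$ for every $v$. The chains now form a family of type (i), and they all meet the line $x=0$.

For $\eta>0$, the function $\psi(t)=\eta(t-1/t)$ is an increasing bijection from $(0,\infty)$ to $\mathbb{R}$. On the interval $I_v=\psi^{-1}([a_v,b_v])$, which contains $1$, define
$$F_v(t)=h_v+\eta r_vt-\frac{\eta s_v}{t}.$$
A direct computation gives
$$F_v(t)-f_v(\psi(t))=\eta(r_v-s_v)\min\{t,1/t\}.$$
So $F_v\circ\psi^{-1}$ tends uniformly to $f_v$ as $\eta\to 0$. Fix $\eta$ so small that $F_u$ and $F_v$ are disjoint when $u$ and $v$ are adjacent, and cross for all other pairs. Multiplying by $t>0$ preserves the sign of every difference. Hence the quadratic polynomials
$$Q_v(t)=tF_v(t)=\eta r_vt^{2}+h_vt-\eta s_v\qquad(t\in I_v)$$
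give the required family of type (ii).

Finally, let $\gamma_v=\eta r_v>0$. For small $\delta>0$, the equation
$$y=\delta\big(Q_v(t)+\gamma_vy^{2}\big)$$
defines a circle in the $(t,y)$-plane, since $t^{2}$ and $y^{2}$ have the same coefficient. Over $I_v$, its lower half is the graph of
$$y_v(t)=\frac{1-\sqrt{1-4\delta^{2}\gamma_vQ_v(t)}}{2\delta\gamma_v}=\delta Q_v(t)+O(\delta^{3}).$$
Thus $y_v/\delta$ tends uniformly to $Q_v$ on $I_v$. For small $\delta$, the arcs $y_v$ therefore have the same disjointness graph, and they form a family of type (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=G_{4,k}$. By (\ref{eq:parameters}), we have $\omega(G)=k$, and $\chi_f(G)>\binom{k+3}{4}-1$ if $N$ is large enough. Hence $\chi(G)\geq\binom{k+3}{4}$. We saw in Section \ref{sect:drawing} that $G$ has a representation, so Lemma \ref{lemma:arcs} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fractional}]
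Take $N$ so large that $\chi_f(G_{4,k})\geq\binom{k+3}{4}/(1+\eps)$, and let $m_v$ be nonnegative integer weights attaining $\chi_f(G_{4,k})$. In a representation of $G_{4,k}$, replace each $f_v$ by the $m_v$ chains $f_v(x)+i\eta x$, where $1\leq i\leq m_v$. These cross each other. For small $\eta>0$, we obtain a representation of the graph $G'$ in which each vertex $v$ is blown up into an independent set of size $m_v$. We have $\omega(G')\leq k$ and $|V(G')|/\alpha(G')=\chi_f(G_{4,k})$. Applying Lemma \ref{lemma:arcs} to $G'$ finishes the proof.
\end{proof}

\section{Concluding remarks}

Our construction does not show that (\ref{eq:quartic}) is tight for segments, or for convex sets, to which it also applies \cite{LMPT94}. We used the bend twice: in Claim \ref{claim:grounded}, to choose the left pieces independently of the right ones, and in Claim \ref{claim:renew}, to turn the probes upwards.

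\begin{problem}
Is there an $\eps>0$ such that every disjointness graph $G$ of segments in the plane satisfies $\chi(G)=O(\omega(G)^{4-\eps})$?
\end{problem}

By Theorem \ref{thm:main}, a positive answer cannot rest only on $x$-monotonicity, bounded algebraic degree and a bounded number of pairwise intersections. Indeed, it would have to fail for circular arcs of arbitrarily large radius.

In the families of Theorem \ref{thm:fractional}, the largest pairwise intersecting subfamily may be much larger than $k$. So the theorem does not show that the Ramsey bound $n^{1/5}$ is sharp for the curves considered here. It shows that, for these curves, the exponent $1/5$ cannot be improved by strengthening the inequality $n\leq\alpha(G)\omega(G)^{4}$ in the clique number alone.

\begin{thebibliography}{99}

\bibitem{B65}
J.~P. Burling, \emph{On coloring problems of families of polytopes}, PhD thesis, University of Colorado, 1965.

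\bibitem{CCCDKO26}
W. Cames van Batenburg, M. Chudnovsky, L. Cook, J. Davies, S. Kim and S. Oum, On the chromatic number of the union of comparability graphs, arXiv:2606.09415, 2026.

\bibitem{KPT97}
G. K\'arolyi, J. Pach and G. T\'oth, Ramsey-type results for geometric graphs, I, \emph{Discrete Comput. Geom.} 18 (1997), 247--255.

\bibitem{KW17}
T. Krawczyk and B. Walczak, On-line approach to off-line coloring problems on graphs with geometric representations, \emph{Combinatorica} 37 (2017), 1139--1179.

\bibitem{Ky12}
J. Kyn\v{c}l, Ramsey-type constructions for arrangements of segments, \emph{European J. Combin.} 33 (2012), 336--339.

\bibitem{LMPT94}
D. Larman, J. Matou\v{s}ek, J. Pach and J. T\"or\H{o}csik, A Ramsey-type result for convex sets, \emph{Bull. London Math. Soc.} 26 (1994), 132--136.

\bibitem{PTT17}
J. Pach, G. Tardos and G. T\'oth, Disjointness graphs of segments, in \emph{33rd International Symposium on Computational Geometry}, 2017.

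\bibitem{PTT22}
J. Pach, G. Tardos and G. T\'oth, Disjointness graphs of short polygonal chains, arXiv:2112.05991, 2021.

\bibitem{PT20}
J. Pach and I. Tomon, On the chromatic number of disjointness graphs of curves, \emph{J. Combin. Theory Ser. B} 144 (2020), 167--190.

\bibitem{PT94}
J. Pach and J. T\"or\H{o}csik, Some geometric applications of Dilworth's theorem, \emph{Discrete Comput. Geom.} 12 (1994), 1--7.

\bibitem{PKK14}
A. Pawlik, J. Kozik, T. Krawczyk, M. Laso\'n, P. Micek, W.~T. Trotter and B. Walczak, Triangle-free intersection graphs of line segments with large chromatic number, \emph{J. Combin. Theory Ser. B} 105 (2014), 6--10.

\bibitem{W15}
B. Walczak, Triangle-free geometric intersection graphs with no large independent sets, \emph{Discrete Comput. Geom.} 53 (2015), 221--225.

\bibitem{Z49}
A.~A. Zykov, On some properties of linear complexes (in Russian), \emph{Mat. Sbornik} 24 (1949), 163--188.

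\end{thebibliography}

\end{document}
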